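# Dynamical Casimir effect in a quantum field engine: from minimal friction to maximal power

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A mirror in non-uniform motion converts fluctuations of the quantum vacuum into photons [1,2]. This is the dynamical Casimir effect (DCE), which has been observed in a superconducting waveguide with a tunable boundary condition [3]. The effect also has a thermodynamic role. When the field inside a cavity is the working medium of a heat engine, the photons created by the piston are paid for with work, and so they act as friction.

The Otto cycle of a massless field in a one-dimensional cavity was analysed in Ref. [4] and reviewed by Lombardo and Villar [5]. These authors obtained the friction energy to second order in the compression parameter $\epsilon$ and showed that it is non-negative at that order. They also evaluated the power of the engine for a polynomial wall trajectory.

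For special motions the friction vanishes [6]. Del Grosso, Lombardo, Mazzitelli and Villar used this fact to construct shortcuts to adiabaticity (STA) between arbitrary lengths $L_0$ and $L_1$ [7]. Their fastest protocol lasts $L_0+L_1$, which limits the power of the frictionless engine to $W^{\rm Otto}/[2(L_0+L_1)]$, with $W^{\rm Otto}$ the adiabatic work. They later treated two moving walls [8] and the erasure of previously created photons [9]. Optimal control has also been applied to a single oscillator [10] and to a non-relativistic piston [11]. More recently, work fluctuations and excess work have been studied in critical systems with a driven coupling [12,13]. To our knowledge, neither the least friction of a cavity stroke shorter than $L_0+L_1$ nor the greatest power of the field engine has been determined.

Here we solve both problems without perturbation theory. We obtain in closed form the least friction over all wall trajectories, for any duration, compression and temperature, together with the optimal trajectory. This gives the maximum power of any given cavity, which can exceed the STA limit by an arbitrarily large factor. Finally, we prove that every such engine working between temperatures $T_h>T_c$ satisfies

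$$
P<\frac{\pi k_B^2}{48\hbar}\,(T_h-T_c)^2 ,
\tag{1}
$$

whatever the size of the cavity and the motion of the wall, and that the constant cannot be lowered. The bound has the same form as Whitney's bound for a thermoelectric channel [14], although the mechanism is different.

The paper is organized as follows. In Section 2 we derive an exact expression for the friction energy. Section 3 is devoted to its minimization. In Section 4 we apply the result to the Otto cycle and prove Eq. (1). Section 5 contains a summary.

## 2. Quantum friction beyond perturbation theory

### 2.1 Cavity with a moving wall

We consider a massless scalar field on $0<x<L(t)$ with Dirichlet conditions at both ends, and we set $\hbar=c=k_B=1$. By a *stroke* of duration $\tau$ we mean a smooth function $L(t)>0$ with $|\dot L|<1$, equal to $L_i$ for $t\le0$ and to $L_f$ for $t\ge\tau$. The motion need not be monotonic. We write

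$$
\Delta=L_f-L_i\neq0,\qquad \tau_0=L_i+L_f ,
$$

so that strokes exist for $\tau>|\Delta|$. The field is initially thermal at temperature $T\ge0$.

The dynamics is encoded in the Moore function [1], the smooth function with $F'>0$ that solves

$$
F(t+L(t))-F(t-L(t))=2,\qquad F(z)=z/L_i\quad\text{for } z\le L_i .
\tag{2}
$$

The renormalized energy density is $f(t+x)+f(t-x)$, where [2,5,7]

$$
f=-\frac1{24\pi}\left[\frac{F'''}{F'}-\frac32\left(\frac{F''}{F'}\right)^2\right]+\frac{F'^2}{2}\left[Z(TL_i)-\frac{\pi}{24}\right],
\qquad
Z(x)=\sum_{n\ge1}\frac{n\pi}{e^{n\pi/x}-1}.
\tag{3}
$$

It is convenient to describe the initial state by an effective temperature $\Theta$ and a parameter $\lambda_0$,

$$
\Theta=\frac1{L_i}\sqrt{\frac{6Z(TL_i)}{\pi}},\qquad \lambda_0=\pi^2\Theta^2-\frac{\pi^2}{4L_i^2}.
\tag{4}
$$

The initial energy, including the static Casimir term, is then $E_i=\lambda_0L_i/6\pi$. An adiabatic stroke ends with energy $E_iL_i/L_f$. If $E$ is the actual final energy, the friction energy is $E_F=E-E_iL_i/L_f$.

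### 2.2 Exact friction energy

Let us label the light rays by $\xi=L_iF(z)$ and define $\rho(\xi)=\sqrt{L_iF'(z)}$. Then $dz=d\xi/\rho^2$, and $\rho^2$ is the Doppler factor accumulated by a ray. Denoting $d\rho/d\xi$ by $\rho'$, we have $F''/F'=2\rho\rho'$, and the first bracket in Eq. (3) equals $2\rho^3\rho''$. Therefore

$$
12\pi f=\lambda_0\rho^4-\rho^3\rho'' .
\tag{5}
$$

For $z\ge\tau-L_f$, Eq. (2) gives $F(z+2L_f)=F(z)+2$. Hence $\rho$ has period $2L_i$ after the stroke, and $\oint\rho^{-2}d\xi=2L_f$. The final energy is the integral of $f$ over $\tau-L_f\le z\le\tau+L_f$. Integrating by parts, we find

$$
12\pi E=\oint\left(\rho'^2+\lambda_0\rho^2\right)d\xi,
\qquad
12\pi E_F=\oint\rho'^2\,d\xi+\lambda_0V[\rho].
\tag{6}
$$

Here, for a positive function $\sigma$ on an interval of length $\ell$, we have defined

$$
V[\sigma]=\int\sigma^2-\frac{\ell^2}{\int\sigma^{-2}} .
$$

By the Cauchy–Schwarz inequality $V\ge0$, with equality only for constant $\sigma$.

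Since $\lambda_0$ is negative at low temperature, we need one more inequality. If $\sigma$ is positive, continuous and piecewise smooth, with equal values at both ends, then

$$
\int\sigma'^2\ \ge\ \frac{\pi^2}{\ell^2}\,V[\sigma].
\tag{7}
$$

This inequality is known [15], and it also expresses the minimality of the vacuum energy on its Virasoro orbit [16]. We recall a short proof based on antiperiodic functions (see also [17]). Let $J=\int_0^\ell\sigma^{-2}$ and

$$
\psi(x)=\sigma(x)\exp\left(\frac{i\pi}{J}\int_0^x\sigma^{-2}\right).
$$

As $\psi(\ell)=-\psi(0)$, its Fourier series contains only odd multiples of $\pi/\ell$. Thus $\int|\psi'|^2\ge(\pi/\ell)^2\int|\psi|^2$. The left-hand side equals $\int\sigma'^2+\pi^2/J$, which proves Eq. (7).

Using Eq. (7) with $\ell=2L_i$ in Eq. (6), we obtain

$$
E_F\ \ge\ \frac{\pi\Theta^2}{12}\,V[\rho]\ \ge\ 0 .
\tag{8}
$$

The friction is therefore non-negative to all orders in the compression.

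### 2.3 Strokes longer than a round trip

Let $\mathcal E(\tau)$ be the infimum of $E_F$ over all strokes of duration $\tau$. For $\tau>\tau_0$ it vanishes, by the inverse engineering of Refs. [6,7].

Indeed, in this case $\tau-L_f>L_i$. We can choose a smooth $F$ with $F'>0$ that equals $z/L_i$ for $z\le L_i$ and has slope $1/L_f$ for $z\ge\tau-L_f$. Equation (2) then defines $t+L$ as an increasing function of $t-L$. This is a timelike trajectory with $L>0$ and the required initial and final values. The final $\rho$ is constant, so that $E_F=0$.

## 3. Strokes of minimal friction

### 3.1 Work done in a short stroke

Throughout this section we assume $|\Delta|<\tau<\tau_0$, and we also allow $\tau=\tau_0$ when $T>0$. Along the wall we introduce the null coordinates

$$
u=t-L(t)-\frac{\tau-\tau_0}{2},\qquad v=t+L(t)-\frac{\tau+\tau_0}{2}.
$$

During the stroke they run over $[-a/2,a/2]$ and $[-b/2,b/2]$ respectively, where

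$$
a=\tau-\Delta,\qquad b=\tau+\Delta .
$$

The final interval $\tau-L_f\le z\le\tau+L_f$ splits into two parts (see also [9]).

The part $z\le L_i$, of length $\tau_0-\tau$, contains the rays that have not met the moving wall. There $\rho=1$.

In the remaining part $z=t+L(t)$ with $0\le t\le\tau$, and $t-L(t)\le\tau-L_f\le L_i$. Equation (2) then gives $\xi=t-L(t)+2L_i$, which is $u$ up to a constant. Hence

$$
\rho^2=\frac{du}{dv}=\frac{1-\dot L}{1+\dot L},
$$

and $-\rho'$ is the proper acceleration of the wall.

The work done on the field now follows from Eq. (6),

$$
12\pi(E-E_i)=\int_{-a/2}^{a/2}\left[\rho'^2+\lambda_0(\rho^2-1)\right]du ,
\tag{9}
$$

where $\rho$ is subject to

$$
\rho>0,\qquad \rho(\pm a/2)=1,\qquad \int_{-a/2}^{a/2}\frac{du}{\rho^2}=b .
\tag{10}
$$

Conversely, any smooth $\rho$ that satisfies Eq. (10) and equals $1$ near both ends defines a stroke through $dv=du/\rho^2$. The length stays positive, because $2L=v-u+\tau_0>\tau_0-\tau\ge0$.

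### 3.2 Trajectories of constant flux

We define

$$
s_\lambda(x)=\frac{\sinh(\sqrt\lambda\,x)}{\sqrt\lambda},\qquad c_\lambda(x)=\cosh(\sqrt\lambda\,x),\qquad h_\lambda=\frac{s_\lambda}{c_\lambda}.
$$

These functions are real for real $\lambda$, and they become trigonometric for $\lambda<0$. The product formula

$$
s_\lambda(b)=b\prod_{n\ge1}\left(1+\frac{\lambda b^2}{n^2\pi^2}\right)
$$

shows that $s_\lambda(b)$ increases from $0$ to $\infty$, with $\partial_\lambda s_\lambda(b)>0$, as $\lambda$ runs over $(-\pi^2/b^2,\infty)$.

Our assumptions imply $\lambda_0>-\pi^2/a^2$, so that $S\equiv s_{\lambda_0}(a)>0$. There is thus a unique $\lambda_1>-\pi^2/b^2$ such that

$$
s_{\lambda_1}(b)=s_{\lambda_0}(a).
\tag{11}
$$

We also set

$$
C_0=c_{\lambda_0}(a),\qquad C_1=c_{\lambda_1}(b),\qquad \alpha=\frac{C_0-C_1}{S}.
\tag{12}
$$

Consider now the worldline $v=v_*(u)$ given by

$$
\frac{h_{\lambda_1}(v)}{h_{\lambda_1}(b/2)}=\frac{h_{\lambda_0}(u)}{h_{\lambda_0}(a/2)} .
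\tag{13}
$$

The functions $c_{\lambda_0}(u)$ and $c_{\lambda_1}(v)$ are positive on the corresponding intervals, and $h_\lambda'=c_\lambda^{-2}=1-\lambda h_\lambda^2$. Hence this worldline is timelike and joins the required endpoints. Its Doppler factor is

$$
\rho_*^2=\frac{h_{\lambda_0}(a/2)}{h_{\lambda_1}(b/2)}\,\frac{c_{\lambda_0}(u)^2}{c_{\lambda_1}(v)^2}.
$$

Since $s_\lambda(x)=2s_\lambda(x/2)c_\lambda(x/2)$, Eq. (11) is precisely the condition $\rho_*(\pm a/2)=1$.

Differentiating with $dv/du=\rho_*^{-2}$, we get

$$
\rho_*'=\lambda_0h_{\lambda_0}(u)\,\rho_*-\frac{\lambda_1h_{\lambda_1}(v)}{\rho_*},
\qquad
\rho_*''=\lambda_0\rho_*-\frac{\lambda_1}{\rho_*^3}.
\tag{14}
$$

The identity $\lambda h_\lambda(x/2)=[c_\lambda(x)-1]/s_\lambda(x)$ then gives $\rho_*'(\pm a/2)=\pm\alpha$. The wall therefore starts with acceleration $\alpha$ and stops with acceleration $-\alpha$.

The second relation in Eq. (14) is an Ermakov equation; an analogy between Moore and Ermakov functions was pointed out in Ref. [9]. By Eq. (5), it says that the wall reflects a constant flux $f=\lambda_1/12\pi$ while it moves. Mirrors of constant flux are familiar from models of black hole radiation [18].

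### 3.3 Global optimality

For $\lambda_0<0$ or $\lambda_1<0$, optimality does not follow from a simple convexity argument. We can nevertheless compare $\rho_*$ directly with any other $\rho$ satisfying Eq. (10). Let us write $\rho=\rho_*\sigma$ and regard $\sigma$ as a function of $y=v_*(u)$. Then

$$
\sigma(\pm b/2)=1,\qquad \int\frac{dy}{\sigma^2}=\int\frac{du}{\rho^2}=b,\qquad V[\sigma]=\int\sigma^2dy-b .
$$

Expanding $\rho'^2$ and using Eq. (14), we find the identity

$$
\rho'^2+\lambda_0\rho^2=\frac{d}{du}\left(\rho_*\rho_*'\sigma^2\right)+\frac1{\rho_*^2}\left[\left(\frac{d\sigma}{dy}\right)^2+\lambda_1\sigma^2\right].
$$

We integrate it with $dy=du/\rho_*^2$ and apply Eq. (7) with $\ell=b$:

$$
\begin{aligned}
12\pi(E-E_i)&=\lambda_1b-\lambda_0a+2\alpha+\int\left(\frac{d\sigma}{dy}\right)^2dy+\lambda_1V[\sigma]\\
&\ge\lambda_1b-\lambda_0a+2\alpha+\left(\lambda_1+\frac{\pi^2}{b^2}\right)V[\sigma].
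\end{aligned}
\tag{15}
$$

The coefficient of $V[\sigma]$ is strictly positive. Therefore $\rho_*$ is the unique minimizer of Eq. (9) under the constraints (10).

The trajectory (13) has continuous velocity, but its acceleration jumps at $t=0$ and $t=\tau$. It is a limit of smooth strokes. To see this, approximate $\rho_*$ in the norm $(\int\rho'^2+\rho^2)^{1/2}$, and hence uniformly, by smooth functions equal to $1$ near the ends. The integral constraint is restored by adding a vanishing multiple of a fixed positive bump function, and Eq. (9) is continuous under this approximation.

Subtracting the adiabatic work, we conclude that the least friction is

$$
\boxed{\ \mathcal E(\tau)=\frac1{12\pi}\left[\lambda_1b-\lambda_0a+2\alpha+2\lambda_0\Delta\frac{L_i}{L_f}\right]\ }
\tag{16}
$$

with $\lambda_1$ and $\alpha$ given by Eqs. (11) and (12). No restriction has been placed on the compression or the temperature.

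### 3.4 Dependence on the stroke time

Let $m=\partial_\lambda s_\lambda(b)>0$, evaluated at $\lambda_1$. Differentiating Eq. (11) with respect to $\tau$ gives $d\lambda_1/d\tau=\alpha S/m$. From $c_\lambda^2-\lambda s_\lambda^2=1$ we also have

$$
\lambda_0-\lambda_1=\frac{\alpha\,(C_0+C_1)}{S} .
\tag{17}
$$

Using this relation and $\partial_\lambda c_\lambda(x)=xs_\lambda(x)/2$, the derivative of $\alpha$ is

$$
\frac{d\alpha}{d\tau}=\frac{\alpha C_1}{S}-\frac b2\frac{d\lambda_1}{d\tau}
=-\frac{\alpha}{Sm}\int_0^bs_{\lambda_1}(x)^2\,dx .
\tag{18}
$$

The last equality follows from $\partial_x(s_\lambda\partial_\lambda c_\lambda-c_\lambda\partial_\lambda s_\lambda)=s_\lambda^2$. Substituting Eq. (17) and the first form of Eq. (18) in the derivative of Eq. (16), we obtain

$$
\frac{d\mathcal E}{d\tau}=-\frac{\alpha^2}{12\pi}.
\tag{19}
$$

The acceleration $\alpha$ never vanishes. If it did, Eqs. (17) and (14) would give $\lambda_1=\lambda_0$ and $\rho_*\equiv1$, so that $a=b$ and $\Delta=0$. Equations (18) and (19) then show that $|\alpha|$ is strictly decreasing and that $\mathcal E$ is strictly decreasing and strictly convex.

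Moreover, $|\alpha|\to\infty$ as $\tau\to|\Delta|$. For an expansion, $S\to0$ while $C_0\to1$ and $C_1\to-1$. For a compression, $S$ has a positive limit while $b\to0$, so that $C_1\to\infty$.

Since $\mathcal E$ is non-negative and strictly decreasing, it is positive for all $\tau<\tau_0$. The time found in Ref. [7] is thus the threshold for frictionless motion among all trajectories. The behaviour at the threshold depends on the temperature.

At $T=0$ we have $S\to0$ and $\lambda_1\to-\pi^2/4L_f^2$ as $\tau\to\tau_0$. Equation (17) gives $\alpha\to0$, and Eq. (16) tends to zero. Since a stroke can always be prolonged at rest, $\mathcal E(\tau_0)=0$.

At $T>0$, Eq. (8) gives $\mathcal E(\tau_0)>0$, because $\rho_*$ is not constant. The minimal friction then jumps to zero just after $\tau_0$.

As an illustration, take $|\Delta|\ll\tau\ll L_i,1/T$. Then $\rho'\simeq-\ddot L$ and $\lambda_0V=O(\lambda_0\Delta^2/\tau)$, so that $E_F\simeq\int\ddot L^2dt/12\pi$. The optimal trajectory becomes the cubic $L_i+\Delta[3(t/\tau)^2-2(t/\tau)^3]$, and

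$$
\mathcal E\simeq\frac{\Delta^2}{\pi\tau^3}.
\tag{20}
$$

This is $7/10$ of the friction of the quintic trajectory used in Refs. [4,5].

## 4. Quantum thermal engine at maximum power

### 4.1 Optimal cycle for a given cavity

In the Otto cycle of Refs. [4,5], the field is thermalized at $T_c>0$ and compressed from $L_0$ to $L_1=L_0(1-\epsilon)$ in a time $\tau_c$. It is then thermalized at $T_h>T_c$ and expanded back in a time $\tau_h$. As in those works, thermalization is complete. We allow it a total time $t_b\ge0$, and we do not require the two strokes to be time reverses of each other. The indices $c$ and $h$ will refer to the compression and the expansion.

The absorbed heat and the extracted work are

$$
Q=Q^{\rm Otto}-E_F^c,\qquad W=W^{\rm Otto}-E_F^c-E_F^h ,
$$

where $Q^{\rm Otto}=[Z(T_hL_1)-Z(T_cL_0)]/L_1$ and $W^{\rm Otto}=\epsilon\,Q^{\rm Otto}$. We assume $W>0$. The power $P=W/(\tau_c+\tau_h+t_b)$ and the efficiency

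$$
\eta=1-\frac{(1-\epsilon)Q^{\rm Otto}+E_F^h}{Q^{\rm Otto}-E_F^c}
$$

both decrease with each friction energy. For given stroke times, their suprema are therefore obtained simultaneously by replacing $E_F^{j}$ with $\mathcal E_{j}(\tau_{j})$, $j=c,h$.

To optimize the times, we define $\phi_j(P)=\inf_\tau[\mathcal E_j(\tau)+P\tau]$ for $P>0$. The results of Section 3.4 give

$$
\phi_j(P)=\min\left\{P\tau_0,\ \mathcal E_j(\tau_j)+P\tau_j\right\},
$$

where $\tau_j<\tau_0$ is now the unique solution of $\alpha_j^2=12\pi P$. The second entry is omitted when there is no solution.

Each $\phi_j$ is continuous and increases from $0$ to $\infty$. No cycle exceeds the power $P$ if and only if $W^{\rm Otto}\le\phi_c(P)+\phi_h(P)+Pt_b$. The supremum $P_{\max}$ is thus the unique root of

$$
\phi_c(P)+\phi_h(P)+Pt_b=W^{\rm Otto}.
\tag{21}
$$

At maximum power, each stroke is either a shortcut whose duration approaches $\tau_0$, or a constant-flux stroke whose initial acceleration obeys $P_{\max}=\alpha^2/12\pi$.

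The gain over frictionless operation can be arbitrarily large. Let $D=L_0-L_1$ and $t_b=0$, and take $\epsilon\to0$ at fixed $L_0$ and temperatures. Then $W^{\rm Otto}\propto\epsilon$, so the STA limit is of order $\epsilon$. Choose instead

$$
\tau_c=\tau_h=2\left(\frac{D^2}{\pi W^{\rm Otto}}\right)^{1/3}\propto\epsilon^{1/3}.
$$

Equation (20) applies, and it gives $W\simeq\frac34W^{\rm Otto}$. The power is then of order $\epsilon^{2/3}$, at an efficiency that tends to three quarters of the adiabatic one.

### 4.2 Universal bound on the power

We now let the size of the cavity vary as well. Suppose that $\rho=1$ on a set of labels $\xi$ of total length $n$. The Cauchy–Schwarz inequality on the remaining labels gives $\oint\rho^2\ge n+(2L_i-n)^2/(2L_f-n)$, that is,

$$
V[\rho]\ge\frac{4\Delta^2}{2L_f-n}-\frac{2\Delta^2}{L_f}.
\tag{22}
$$

For any stroke we may take $n=\max(\tau_0-\tau,0)$, so that $2L_f-n\le\tau+\Delta$. Equation (8) then yields

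$$
E_F\ge\frac{\pi\Theta^2\Delta^2}{6}\left(\frac{2}{\tau+\Delta}-\frac1{L_f}\right).
\tag{23}
$$

In terms of the effective temperatures, $W^{\rm Otto}=\frac{\pi D}{6}(\Theta_h^2L_1/L_0-\Theta_c^2L_0/L_1)$. Subtracting Eq. (23) for both strokes, we obtain

$$
\frac6\pi W\le D(\Theta_h^2-\Theta_c^2)-2D^2\left[\frac{\Theta_c^2}{\tau_c-D}+\frac{\Theta_h^2}{\tau_h+D}\right].
\tag{24}
$$

In particular, $W>0$ requires $\Theta_h>\Theta_c$. By the Cauchy–Schwarz inequality, the square bracket is at least $(\Theta_c+\Theta_h)^2/(\tau_c+\tau_h)$. With $\nu=2D(\Theta_c+\Theta_h)/(\tau_c+\tau_h)$, it follows that

$$
P\le\frac{\pi}{12}\left[\nu(\Theta_h-\Theta_c)-\nu^2\right]\le\frac{\pi}{48}(\Theta_h-\Theta_c)^2 .
\tag{25}
$$

It remains to show that the discreteness of the spectrum cannot make $\Theta_h-\Theta_c$ larger than $T_h-T_c$. Let $k(x)=\sqrt{6Z(x)/\pi}$, so that $\Theta=k(TL)/L$. This function is increasing, with $k(0)=0$. We will prove that $k'(x)<1$ for all $x>0$.

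Consider first $x\le1/2$. Expanding the Bose factors and summing over the modes gives

$$
k^2=\frac32\sum_{j\ge1}\frac1{\sinh^2y_j},\qquad y_j=\frac{j\pi}{2x}\ge\pi .
$$

We have $\frac{d}{dx}(1/\sinh y_j)=2\gamma(y_j)/(j\pi)$, where $\gamma(y)=y^2\cosh y/\sinh^2y$. For $y\ge\pi$ this function decreases, because $\gamma'/\gamma<2/y-1$, and $\gamma(\pi)<0.86$. The Cauchy–Schwarz inequality then gives

$$
k'^2\le\frac{6}{\pi^2}\sum_{j\ge1}\frac{\gamma(y_j)^2}{j^2}<1 .
$$

For $x\ge1/2$ we write $Z(x)=\frac\pi{24}[1-E_2(i/2x)]$, where $E_2$ is the Eisenstein series. Its transformation law $E_2(i/t)=-t^2E_2(it)+6t/\pi$ [19] leads to

$$
K(x)\equiv k(x)^2=x^2-\frac{3x}{\pi}+\frac14-r(x),\qquad r(x)=24x^2\sum_{n,j\ge1}n\,e^{-4\pi njx}.
\tag{26}
$$

The function $x^2e^{-\mu x}$ is strictly convex for $\mu x>2+\sqrt2$. Here $\mu x\ge2\pi$, so $r''>0$. Therefore

$$
\frac{d}{dx}\left(4K-K'^2\right)=2K'(2-K'')=2K'r''>0 .
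$$

The quantity $4K-K'^2=4k^2(1-k'^2)$ is positive at $x=1/2$ by the previous case. It remains positive for larger $x$, which proves the claim.

The function $g(x)=x-k(x)$ is thus positive and increasing. An engine requires $W^{\rm Otto}>0$, which means $T_hL_1>T_cL_0$. Since also $L_1<L_0$, we find

$$
T_h-\Theta_h=\frac{g(T_hL_1)}{L_1}>\frac{g(T_cL_0)}{L_0}=T_c-\Theta_c .
$$

Together with Eq. (25), this proves

$$
\boxed{\ P<\frac{\pi}{48}(T_h-T_c)^2\ }
\tag{27}
$$

for all lengths, stroke times and wall trajectories.

### 4.3 Saturation of the bound

Let $\eta_C=1-T_c/T_h$. We take any $\epsilon\le\eta_C/2$ and choose

$$
\tau_c=D\,\frac{T_h+3T_c}{T_h-T_c},\qquad \tau_h=D\,\frac{3T_h+T_c}{T_h-T_c}.
\tag{28}
$$

These times satisfy $D<\tau_c<\tau_h\le\tau_0$. For each stroke we pick a smooth admissible $\rho$ close in mean square to the constant $\sqrt{a/b}$, which describes uniform motion. Then Eq. (22) is as close to an equality as we wish.

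We now dilate the whole cycle, $L(t)\to\Lambda L(t/\Lambda)$, at fixed temperatures and fixed $t_b$. By Eq. (26), $\Theta\to T$ and $\lambda_0\to\pi^2T^2$. The gradient term in Eq. (6) scales as $1/\Lambda$, while $V$, $W^{\rm Otto}$ and the stroke times grow as $\Lambda$. Equation (24) is therefore saturated in the limit, to any desired accuracy.

The choice (28) gives $T_c/(\tau_c-D)=T_h/(\tau_h+D)$ and $\nu=(T_h-T_c)/2$, which saturates both steps of Eq. (25). Hence the right-hand side of Eq. (27) is the exact supremum of the power.

In this limit the Doppler factors satisfy $\rho_c^2T_c=\rho_h^2T_h=(T_c+T_h)/2$. Both strokes thus shift the radiation to the mean temperature of the baths. For $\epsilon=\eta_C/2$, Eq. (23) taken as an equality gives the efficiency

$$
\eta=\frac{\eta_C(2-\eta_C)}{4-\eta_C-\eta_C^2}.
$$

Frictionless cycles cannot approach this power. From $kk'<x$ we have $Z(T_hL_1)-Z(T_cL_0)<\frac\pi6(T_h^2L_1^2-T_c^2L_0^2)$, so that

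$$
P_{\rm STA}\le\frac{W^{\rm Otto}}{2\tau_0}<\frac{\pi}{12}\,\frac{\epsilon\left[(1-\epsilon)^2T_h^2-T_c^2\right]}{(1-\epsilon)(2-\epsilon)} .
$$

The last expression is the power obtained from the right-hand side of Eq. (24) with $\Theta=T$ and $\tau_c=\tau_h=\tau_0$. Equality in Eq. (25) requires the unequal times (28), so its maximum over $0\le\epsilon\le\eta_C$ lies strictly below the bound (27). For $T_c/T_h\to0$ that maximum is $(3-2\sqrt2)\pi T_h^2/12$. In this limit, accepting friction raises the best possible power by a factor $(3+2\sqrt2)/4\simeq1.46$.

### 4.4 Cavity with two moving walls

The bound extends to two walls $X_-(t)<X_+(t)$, with $L=X_+-X_-$. There are now two Moore functions, one for each direction of propagation, and each contributes to the energy density as in Eq. (3) [5,8]. Once the walls are at rest, one function is a translate of the other. Equations (6), (8) and (22) therefore remain valid.

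A right-moving ray that starts at $x<X_+^f-\tau$ meets neither wall during the stroke. The same is true of a left-moving ray that starts at $x>X_-^f+\tau$. These rays have $\rho=1$, and their labels have total length

$$
n\ge(X_+^f-X_-^i-\tau)+(X_+^i-X_-^f-\tau)=\tau_0-2\tau .
$$

Equation (23) thus holds with $2\tau$ in place of $\tau$, and the argument of Section 4.2 gives

$$
P<\frac{\pi}{24}(T_h-T_c)^2 .
\tag{29}
$$

This bound is also sharp. If the walls move symmetrically and $\tau\le\tau_0/2$, no ray meets both of them during a stroke. The work is then the sum of two copies of Eq. (9), each with $\Delta/2$ in place of $\Delta$. Letting each wall follow the cycle of Section 4.3 for half the cavity doubles the limiting power.

## 5. Summary

We have solved the optimal control problem for the friction that the DCE produces in a one-dimensional cavity with one moving wall. Strokes longer than $L_i+L_f$ can be frictionless, as was known. For shorter strokes, the least friction is given by Eq. (16) at any compression and temperature. It is realized by a unique limiting trajectory, which reflects a constant energy flux.

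For the Otto cycle, this result replaces the second-order analysis of Refs. [4,5] by the exact optimum over all wall motions. It also shows that the power of the frictionless engine of Ref. [7] can be exceeded. Over all cavities, the supremum of the power is $\pi k_B^2(T_h-T_c)^2/48\hbar$ with one moving wall, and twice that value with two.

These conclusions rest on the idealizations of Ref. [5]: perfect mirrors, complete thermalization, and no field outside the cavity. The bounds hold for any thermalization time, while their saturation requires that time to become negligible compared with the strokes. We have not treated the frequency-dependent boundary condition of a real SQUID, nor determined the optimal stroke when two walls move and a ray can meet both.

## References

[1] G. T. Moore, J. Math. Phys. **11**, 2679 (1970).

[2] S. A. Fulling and P. C. W. Davies, Proc. R. Soc. Lond. A **348**, 393 (1976).

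[3] C. M. Wilson *et al.*, Nature **479**, 376 (2011).

[4] N. F. Del Grosso, F. C. Lombardo, F. D. Mazzitelli and P. I. Villar, *The quantum Otto cycle in a superconducting cavity in the non-adiabatic regime*, arXiv:2111.15311.

[5] F. C. Lombardo and P. I. Villar, *Dynamical Casimir effect in superconducting cavities: from photon generation to universal quantum gates*, arXiv:2504.11361.

[6] M. Castagnino and R. Ferraro, Ann. Phys. (N.Y.) **154**, 1 (1984).

[7] N. F. Del Grosso, F. C. Lombardo, F. D. Mazzitelli and P. I. Villar, *Shortcut to adiabaticity in a cavity with a moving mirror*, arXiv:2202.00745.

[8] N. F. Del Grosso, F. C. Lombardo, F. D. Mazzitelli and P. I. Villar, *Fast adiabatic control of an optomechanical cavity*, arXiv:2211.04969.

[9] N. F. Del Grosso, F. C. Lombardo, F. D. Mazzitelli and P. I. Villar, *Adiabatic shortcuts completion in quantum field theory: annihilation of created particles*, arXiv:2308.13397.

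[10] P. Salamon, K. H. Hoffmann, Y. Rezek and R. Kosloff, Phys. Chem. Chem. Phys. **11**, 1027 (2009).

[11] D. Stefanatos, Automatica **49**, 3079 (2013).

[12] S. Xia, A. Nazir and H. J. D. Miller, *Work fluctuation speed limit in boundary conformal field theories*, arXiv:2610.01248.

[13] M. F. Cavalcante, F. B. Ramos, R. G. Pereira, M. V. S. Bonança and E. Miranda, *Decay of excess work in one-dimensional quantum critical systems*, arXiv:2611.39017.

[14] R. S. Whitney, Phys. Rev. Lett. **112**, 130601 (2014).

[15] P. Exner, E. M. Harrell and M. Loss, *Optimal eigenvalues for some Laplacians and Schrödinger operators depending on curvature*, arXiv:math-ph/9901022, Theorem 4 and the remark after its proof.

[16] J. Balog, L. Fehér and L. Palla, Int. J. Mod. Phys. A **13**, 315 (1998).

[17] J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, J. Math. Phys. **59**, 051504 (2018).

[18] R. D. Carlitz and R. S. Willey, Phys. Rev. D **36**, 2327 (1987).

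[19] D. Zagier, *Elliptic modular forms and their applications*, in *The 1-2-3 of Modular Forms* (Springer, 2008).
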